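\documentclass[11pt]{article}
\usepackage{theorem,amsmath,amssymb}
\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newenvironment{demo}{\noindent{\it Proof.}}
{\hfill\rule{6pt}{6pt}\par\medskip}

\newcommand{\tens}{\otimes}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\rig}{\mathit{rig}}
\newcommand{\Fet}{\mathrm{Fet}}
\newcommand{\fet}{\mathrm{fet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Integral $p$-adic cohomology and covers of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a field of characteristic $p>0$, and let $\Lambda$ be a
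complete noetherian local domain of characteristic $0$ with residue
field $k$. Does the rigid cohomology of $k$-varieties come from a
theory with values in finitely generated $\Lambda$-modules? For smooth
proper varieties crystalline cohomology provides one. Beyond that case
there are constructions by Ertl, Shiho and Sprang \cite{ESS}, under
hypotheses on resolution of singularities, and a motivic approach by
Merici \cite{Merici}. But Abe and Crew \cite[Thm.~3.2]{AC} proved that
such a theory cannot satisfy finite \'etale descent, even on the
finite \'etale covers of a single smooth affine curve $X$, whatever
that curve may be.

Their proof shows that the cohomology of a Galois cover with group $G$
would be a perfect complex of $\Lambda[G]$-modules. This requires a
reduction to a finitely generated ground field, a bound on the
cohomological dimension of $\pi_1(X)$ drawn from theorems of Gabber
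and Achinger, and results of SGA~4 on Tor-dimension. The resulting
identity of Euler characteristics is then compared with the
Grothendieck-Ogg-Shafarevich formula.

This note gives a proof of the full theorem that needs none of those
steps. It consists of two observations.
\begin{itemize}
\item Since $\bF_p[\bZ/p]=\bF_p[t]/(t^p)$, the rank of $H^1$ of a
  $\bZ/p$-cover is bounded in terms of the integral $H^1$ and $H^2$ of
  the base.
\item The $\bZ/p$-covers of an affine curve have unbounded genus.
\end{itemize}
The first follows from long exact sequences and Nakayama's lemma, the
second from Riemann-Roch. All we use about rigid cohomology is that
$H^1$ of a curve of genus $g$ has dimension at least $2g$. In
particular neither perfectness nor the functoriality of the comparison
isomorphism plays any role.

Both observations have precedents. The first adapts a familiar
estimate for mod~$p$ Betti numbers of covering spaces; see Farber
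\cite[\S11]{Farber}, who uses the same filtration, and
\cite[Thm.~1.6]{BLLS}. The second is classical
\cite[Prop.~3.7.8]{Stichtenoth}; we include a direct argument, which
also covers imperfect fields. The closest use of covers of degree $p$
in this problem is by Ertl, Shiho and Sprang \cite{ESS}. They rule out
Galois descent by a length computation in degree $2$, for theories
that agree \emph{integrally} with log crystalline cohomology. Finally,
\cite[\S1]{AC} reports an unpublished argument of Bhatt for the affine
line, based on its Euler characteristic and on the fact that it is an
Artin-Schreier cover of itself. We know that argument only from this
report, and return to it in section \ref{sec:examples}. The
contribution here is to show that a crude bound in one degree, applied
to a varying cover, settles every $X$, $k$ and $\Lambda$.

\section{Globally Perfect Models}
\label{sec:models}

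We keep $k$ and $\Lambda$ as above. Let $K$ be the fraction field of
$\Lambda$, and put $\rank N=\dim_K(N\tens_\Lambda K)$ for a
$\Lambda$-module $N$. The kernel and cokernel of $p$ on $N$ are
written $N[p]$ and $N/p$.

For a $k$-scheme $X$ of finite type, $\Fet(X)$ is the site of finite
\'etale $X$-schemes and $X_\fet$ is its topos \cite[VI.9]{AGT}. Given
$M$ in $D^+(X_\fet,\Lambda)$ and $\pi:Y\to X$ in $\Fet(X)$, we write
$R\Gamma(Y,M)=R\Gamma(Y_\fet,\pi^*M)$ for the derived sections of $M$
over $Y$, and $H^n(Y,M)$ for their cohomology. The following notions
are those of \cite[2.1, 2.2]{AC}.

\begin{defn}
  One calls $M$ \emph{globally perfect} if the $R\Gamma(Y,M)$, for $Y$
  in $\Fet(X)$, are perfect complexes of $\Lambda$-modules with
  amplitude in a fixed finite interval. Such an $M$ is a
  \emph{globally perfect model} of a functor $H^\cdot$ from $\Fet(X)$
  to graded $K$-vector spaces when it is equipped with isomorphisms
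  $H^\cdot(Y)\simeq H^\cdot(Y,M)\tens_\Lambda K$, functorial in $Y$.
\end{defn}

As $\Lambda$ is noetherian, the $H^n(Y,M)$ are then finitely
generated.

Fix a prime $\fq$ of $\Lambda$ minimal over $p\Lambda$, and let
$\lambda(N)\le\infty$ be the length of the $\Lambda_\fq$-module
$N_\fq$. (If $\Lambda$ is a discrete valuation ring this is just the
length of $N$.) The function $\lambda$ is additive in short exact
sequences. It is finite on finitely generated modules killed by $p$,
because $\Lambda_\fq/p$ is artinian. If $N$ is finitely generated,
then by Nakayama's lemma $N_\fq$ is generated by $\lambda(N/p)$
elements, so that $\rank N\le\lambda(N/p)$.

\begin{thm}\label{thm:bound}
  Let $M$ be any object of $D^+(X_\fet,\Lambda)$ and let $Y\to X$ be a
  $\bZ/p$-torsor. If $H^n(Y,M)$ is finitely generated, then
  \begin{displaymath}
    \rank H^n(Y,M)\le
    p\,\Bigl(\lambda\bigl(H^n(X,M)/p\bigr)
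    +\lambda\bigl(H^{n+1}(X,M)[p]\bigr)\Bigr).
  \end{displaymath}
\end{thm}
The right hand side does not involve $Y$, and it is finite as soon as
$H^n(X,M)$ and $H^{n+1}(X,M)$ are finitely generated.

\medskip
\begin{demo}
  For $Z$ in $\Fet(X)$, let $L_Z$ be the sheafification of the
  presheaf sending $U$ to the free $\Lambda$-module on
  $\Hom_X(U,Z)$. Then $\Hom(L_Z,F)=F(Z)$ for every sheaf of
  $\Lambda$-modules $F$, whence $\Ext^n(L_Z,M)=H^n(Z,M)$.
  Multiplication by $p$ is injective on $L_Z$; call its cokernel
  $\bar L_Z$. The long exact sequence of $\Ext$ gives an exact
  sequence of $\Lambda$-modules
  \begin{equation}\label{eq:mod-p}
    0\to H^n(Z,M)/p\to\Ext^{n+1}(\bar L_Z,M)\to H^{n+1}(Z,M)[p]\to0.
  \end{equation}

  Let $\sigma$ generate $\bZ/p$. The endomorphism $t=\sigma-1$ of
  $\bar L_Y$ satisfies $t^p=0$. For $0\le i<p$, the projection
  $Y\to X$ and the endomorphism $t^i$ induce maps
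  \begin{equation}\label{eq:graded}
    \bar L_X\longleftarrow\bar L_Y/t\bar L_Y\longrightarrow
    t^i\bar L_Y/t^{i+1}\bar L_Y.
  \end{equation}
  Both are isomorphisms. Indeed this may be checked on the covering
  $Y\to X$, where the torsor is trivial and $\bar L_X$, $\bar L_Y$
  become the constant sheaves $\Lambda/p$ and
  $(\Lambda/p)[t]/(t^p)$. So $\bar L_Y$ is a successive extension of
  $p$ copies of $\bar L_X$, and the long exact sequences of these
  extensions give
  \begin{displaymath}
    \lambda\bigl(\Ext^{n+1}(\bar L_Y,M)\bigr)\le
    p\,\lambda\bigl(\Ext^{n+1}(\bar L_X,M)\bigr).
  \end{displaymath}
  By (\ref{eq:mod-p}) for $Z=Y$, the left side is at least
  $\lambda(H^n(Y,M)/p)$, hence at least $\rank H^n(Y,M)$. By
  (\ref{eq:mod-p}) for $Z=X$, the right side is the asserted bound.
\end{demo}

\section{The main theorem}
\label{sec:main-theorem}

As in \cite{AC}, rigid cohomology is taken over the fraction field
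$K_0$ of a Cohen ring of $k$, and $K$ is regarded as an extension of
$K_0$. Curves are nonempty and of pure dimension one, but need not be
geometrically connected. Fix an algebraic closure $\bar k$ of $k$. For
a smooth curve $Y$ over $k$, let $g(Y)$ be the sum of the genera of
the smooth compactifications of the components of $Y\tens_k\bar k$. We
first recall a standard fact.

\begin{lemma}\label{lemma:rigid}
  If $Y$ is a smooth affine curve over $k$, then
  \begin{displaymath}
    \dim_{K_0}H^1_\rig(Y)=\dim_{K_0}H^1_{\rig,c}(Y)\ge2g(Y).
  \end{displaymath}
\end{lemma}
\begin{demo}
  The two spaces are Poincar\'e dual \cite{Berthelot-duality}. Rigid
  cohomology commutes with finite extensions of the ground field
  \cite[\S1]{Berthelot-finiteness}, so we may assume that $Y$ is the
  complement of a finite set $T$ in a smooth projective curve
  $\bar Y$. Excision \cite[\S3]{Berthelot-rigid} gives an exact
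  sequence
  \begin{displaymath}
    H^1_{\rig,c}(Y)\to H^1_\rig(\bar Y)\to H^1_\rig(T)=0.
  \end{displaymath}
  The middle term is the rational crystalline $H^1$ of $\bar Y$
  \cite[\S1]{Berthelot-finiteness}, which has dimension $2g(Y)$.
\end{demo}

\begin{thm}[Abe-Crew]\label{thm:main}
  Let $X$ be a smooth affine curve over $k$. On $\Fet(X)$ there is no
  globally perfect model of $H^\cdot_\rig(\_)\tens_{K_0}K$, and none
  of $H^\cdot_{\rig,c}(\_)\tens_{K_0}K$.
\end{thm}

\noindent\textit{Proof.} Suppose $M$ is a model of either functor.
Then for every $Y$ in $\Fet(X)$, using lemma \ref{lemma:rigid},
\begin{equation}\label{eq:weak}
  \begin{gathered}
    H^1(Y,M)\text{ and }H^2(Y,M)\text{ are finitely generated,}\\
    \rank H^1(Y,M)\ge2g(Y).
  \end{gathered}
\end{equation}
We show that no $M$ in $D^+(X_\fet,\Lambda)$ has these properties. For
any $X'$ in $\Fet(X)$, apply theorem \ref{thm:bound} with $n=1$ to the
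restriction of $M$ to $X'$. Together with (\ref{eq:weak}), it shows
that $g(Y)$ is bounded as $Y$ runs through the $\bZ/p$-torsors over
$X'$. This contradicts the next lemma, whose proof therefore finishes
the argument.

\begin{lemma}\label{lemma:genus}
  There is a finite separable extension $k'/k$ such that
  $X'=X\tens_kk'$ has $\bZ/p$-torsors $Y$ with $g(Y)$ arbitrarily
  large.
\end{lemma}
\begin{demo}
  We first work over $\bar k$. Let $C$ be a component of
  $X\tens_k\bar k$ and $\bar C$ its smooth compactification. As $C$ is
  affine we can choose $P\in\bar C\setminus C$; write
  $\bar C\setminus\{P\}=\Spec R$. By Riemann-Roch some $f\in R$ has a
  pole at $P$ of order $m$ prime to $p$. For $N\ge1$ put $n=Np+1$ and
  \begin{displaymath}
    S=R[y]/(y^p-y-f^n)=R\oplus Ry\oplus\dots\oplus Ry^{p-1}.
  \end{displaymath}
  The curve $D=\Spec S$ is finite \'etale of degree $p$ over
  $\Spec R$. Let $Q$ be a point above $P$ on its smooth
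  compactification $\bar D$, with ramification index $e\le p$. The
  equation forces $y$ to have a pole of order $emn/p$ at $Q$. Hence
  $e=p$, so $\bar D$ is connected and the pole of $y$ has order $mn$.

  If $r_i\in R$ is nonzero, the pole order of $r_iy^i$ at $Q$ is
  $pd_i+imn$ for some $d_i\ge0$. For $0\le i<p$ these numbers are
  distinct modulo $p$, so the pole order of a nonzero element
  $\sum r_iy^i$ of $S$ is one of them. It is therefore divisible by
  $p$ or at least $n$. Thus the $N$ integers
  \begin{displaymath}
    1,\ p+1,\ \dots,\ (N-1)p+1
  \end{displaymath}
  are gaps at $Q$: none is the pole order of a function regular on
  $\bar D\setminus\{Q\}$. By Riemann-Roch the number of gaps equals
  the genus \cite[Thm.~1.6.8]{Stichtenoth}, so $\bar D$ has genus at
  least $N$.

  It remains to descend these covers. Extend $f$ by zero to the other
  components of $X\tens_k\bar k$, and write $f=\sum a_j\tens c_j$ with
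  $a_j\in\mathcal O(X)$ and $c_j\in\bar k$. Choose $q=p^s$ so that the
  $c_j^q$ are separable over $k$, and let $k'$ be the field they
  generate over $k$. Then $f^q$ is a function on $X'=X\tens_kk'$, and
  $k'$ does not depend on $N$. The equation $z^p-z=f^{qn}$ defines a
  $\bZ/p$-torsor $Y\to X'$. Over $C$, the substitution
  $z=y+\sum_{0\le j<s}f^{p^jn}$ turns it into $y^p-y=f^n$. So one
  component of $Y\tens_{k'}\bar k$, and hence of $Y\tens_k\bar k$, is
  a dense open subset of $D$. Therefore $g(Y)\ge N$.
\end{demo}

\section{Examples}
\label{sec:examples}

The proof also says where finiteness fails. Take $X=\Spec k[x]$, and
suppose that $H^1(Y,M)$ has rank $\dim_{K_0}H^1_\rig(Y)$ for all $Y$
in $\Fet(X)$. For $n$ prime to $p$ the curve $Y_n:y^p-y=x^n$ has genus
$(p-1)(n-1)/2$. By theorem \ref{thm:bound}, if $H^1(X,M)$ and
$H^2(X,M)$ are finitely generated, then $H^1(Y_n,M)$ is finitely
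generated for only finitely many such $n$. If $H^1(X,M)$ and
$H^2(X,M)$ vanish, as they do for the Betti cohomology of the line,
then $H^1(Y_n,M)$ fails to be finitely generated for every $n>1$ prime
to $p$.

Although we did not need it, the Euler characteristic formula used in
\cite[Lemma~3.3]{AC} can also be read off from (\ref{eq:graded}). Let
$X$ be any $k$-scheme of finite type, let $M$ be globally perfect, and
put $\chi(Z,M)=\sum_n(-1)^n\rank H^n(Z,M)$. If $R\Gamma(Z,M)$ is
represented by a bounded complex $F$ of finite free modules, then
$R\Hom(\bar L_Z,M)[1]\simeq F/pF$, and so
\begin{displaymath}
  \sum_n(-1)^n\lambda\bigl(\Ext^{n+1}(\bar L_Z,M)\bigr)
  =\lambda(\Lambda/p)\,\chi(Z,M).
\end{displaymath}
The left side is additive in extensions of sheaves, and
$0<\lambda(\Lambda/p)<\infty$. Hence $\chi(Y,M)=p\,\chi(X,M)$ for a
$\bZ/p$-torsor $Y\to X$. A torsor under a $p$-group $G$ is a tower of
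these, so for it $\chi(Y,M)=|G|\,\chi(X,M)$. For $p$-adic \'etale
cohomology with compact supports this is Crew's formula \cite{Crew}.
For a model of rigid cohomology on the affine line $X$, the cover
$Y_1\simeq X$ gives $\chi(X,M)=0$, which is the contradiction found by
Bhatt.

\begin{thebibliography}{99}

\bibitem{AGT} A. Abbes, M. Gros and T. Tsuji, \textit{The $p$-adic
    Simpson correspondence}, Ann. of Math. Studies 193, Princeton
  University Press, 2016.

\bibitem{AC} T. Abe and R. Crew, \textit{Integral $p$-adic cohomology
    theories}, arXiv:2108.07608.

\bibitem{BLLS} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer,
  \textit{On the growth of Betti numbers in $p$-adic analytic towers},
  Groups Geom. Dyn. 8 (2014), 311--329.

\bibitem{Berthelot-rigid} P. Berthelot, \textit{G\'eom\'etrie rigide
    et cohomologie des vari\'et\'es alg\'ebriques de caract\'eristique
    $p$}, M\'em. Soc. Math. France 23 (1986), 7--32.

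\bibitem{Berthelot-finiteness} P. Berthelot, \textit{Finitude et
    puret\'e cohomologique en cohomologie rigide}, with an appendix by
  A. J. de Jong, Invent. Math. 128 (1997), 329--377.

\bibitem{Berthelot-duality} P. Berthelot, \textit{Dualit\'e de
    Poincar\'e et formule de K\"unneth en cohomologie rigide},
  C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 493--498.

\bibitem{Crew} R. Crew, \textit{Etale $p$-covers in characteristic
    $p$}, Compositio Math. 52 (1984), 31--45.

\bibitem{ESS} V. Ertl, A. Shiho and J. Sprang, \textit{Integral
    $p$-adic cohomology theories for open and singular varieties},
  arXiv:2105.11009.

\bibitem{Farber} M. Farber, \textit{Geometry of growth: approximation
    theorems for $L^2$ invariants}, Math. Ann. 311 (1998), 335--375.

\bibitem{Merici} A. Merici, \textit{A motivic integral $p$-adic
    cohomology}, arXiv:2211.14303.

\bibitem{Stichtenoth} H. Stichtenoth, \textit{Algebraic function
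    fields and codes}, 2nd ed., Graduate Texts in Math. 254, Springer,
  2009.

\end{thebibliography}

\end{document}
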